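\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\title[Quotients of products by finite groups]{The fundamental group of quotients of products of Hausdorff spaces by a finite group --- A sharp structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
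\keywords{fundamental group; quotients by finite groups; central extensions; residual finiteness}
\subjclass[2020]{14F35; 57S17; 20E26; 20E34}

\begin{document}

\begin{abstract}
Let a finite group $G$ act diagonally on a product $X$ of $k\geq2$ path-connected Hausdorff spaces. With no further hypothesis, we show that $\pi_1(X/G)$ maps onto a fiber product of groups $Q_i$ attached to the factors, with a finite abelian kernel which we compute. The kernel has order at most $(2^{\abs G-1}/\abs G)^{k-1}$, and this bound is attained. The group $\pi_1(X/G)$ is virtually a product of finite-index subgroups of the $Q_i$ for all actions of $G$ if and only if the Sylow subgroups of $G$ are cyclic. For every other $G$ we give smooth projective counterexamples. This sharpens theorems of Bauer--Catanese--Grunewald--Pignatelli, Dedieu--Perroni and Aguilar Aguilar.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
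\tableofcontents

\section{Introduction}

Throughout, $G$ is a finite group, and a \emph{$G$-space} is a path-connected Hausdorff space with an action of $G$, faithful or not. Varieties are complex and connected. Let $X_1,\ldots,X_k$ be $G$-spaces and let $G$ act diagonally on $X=X_1\times\cdots\times X_k$. If the actions on the $X_i$ are free, covering theory identifies $\pi_1(X/G)$ with the fiber product over $G$ of the groups $\pi_1(X_i/G)$. Fixed points destroy this description, but for curves much of it survives.

\begin{thm}[\cite{BCGP} for faithful actions, \cite{DP} in general]\label{thm:curves-old}
If the $X_i$ are smooth projective curves on which $G$ acts by automorphisms, then some normal finite-index subgroup of $\pi_1(X/G)$ is a product of $k$ surface groups.
\end{thm}

Aguilar Aguilar extended this to a large class of spaces. We need some notation to state his result. A \emph{family} is a non-empty set of subgroups of $G$ which is closed under conjugation and under taking subgroups. For a $G$-space $Y$, let $\F(Y)$ be the family of subgroups having a fixed point in $Y$. Put $\F=\F(X)$, let $S\subset G$ be the union of the members of $\F$, and let $I\lhd G$ be the subgroup generated by $S$. Choose a simply connected $G$-space $Z$ with $\F(Z)=\F$ and set
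\[Q_i:=\pi_1\big((X_i\times Z)/G\big).\]
Such a $Z$ exists, $Q_i$ does not depend on it, and $Q_i$ surjects onto $G/I$. When the $X_i$ have universal covers, $Q_i$ is the group written $\pi_1(\mathcal X_i)/N_i'$ in \cite{Agu} (see \S\ref{ss:geometric}).

\begin{thm}[{\cite[Proposition~3.3, Theorem~3.14 and \S4.2]{Agu}}]\label{thm:old}
Assume that each $X_i$ is locally path-connected and semi-locally simply connected, and that each fixed locus $X_i^g$ has finitely many path components. Then there is a homomorphism $\pi_1(X/G)\to\prod_i Q_i$ with finite kernel and with image of finite index. If moreover $\pi_1(X/G)$ is residually finite, it has a normal finite-index subgroup isomorphic to a product of finite-index subgroups of the $Q_i$.
\end{thm}

In \cite[Theorems~1.3 and~1.5]{Agu} these results are phrased with $\pi_1([(X_i/I)/(G/I)])$ in place of $Q_i$. The two groups agree when all the $X_i$ are equal. In general they differ, and $Q_i$ is the one that must be used: see Remark~\ref{rem:target} and Example~\ref{ex:target}.

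The proofs in \cite{BCGP,DP,Agu} start from Armstrong's formula for the fundamental group of an orbit space, which needs a universal cover. They then force the isotropy elements to commute with $\pi_1(X_i)$, and use that a group with center of finite index, generated by finitely many torsion elements, is finite. The number of generators depends on the fixed loci, and the kernel is not identified.

We keep this outline and change both steps. Armstrong's formula is replaced by a reduction to the isotropy subgroups which holds for every $G$-space. Next we divide by a larger subgroup, after which all the isotropy is governed by a single finite group that depends only on $\F$:
\begin{equation}\label{eq:U}
U:=\left\langle e_s\ (s\in S)\ \middle|\
\begin{array}{l}
e_se_t=e_{st}\quad\text{if $s,t\in H$ for some $H\in\F$},\\
e_se_te_s^{-1}=e_{sts^{-1}}\quad\text{for all $s,t\in S$}
\end{array}\right\rangle .
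\end{equation}
Let $M=M(\F)$ be the kernel of $\partial:U\to I$, $e_s\mapsto s$. It is a finite abelian group with an action of $G/I$. Write $\Delta_M\subset M^k$ for the diagonal. Our first main theorem is the following.

\begin{thm}\label{thm:main1}
For arbitrary $G$-spaces $X_1,\ldots,X_k$ there is an exact sequence
\[1\longrightarrow E\longrightarrow\pi_1(X/G)\overset{\Theta}{\longrightarrow}Q_1\times_{G/I}\cdots\times_{G/I}Q_k\longrightarrow1 .\]
In particular the image of $\Theta$ has index $[G:I]^{k-1}$ in $\prod_iQ_i$. Moreover:
\begin{enumerate}
\item There are $G$-invariant subgroups $K_i\leq M$, each depending only on $X_i$ and $\F$, with
\[E\cong M^k/\big(\Delta_M\cdot(K_1\times\cdots\times K_k)\big),\]
and $E$ is central in the subgroup $\pi_1(X/I)$.
\item The exponent of $E$ divides the cardinality of every $I$-orbit in $X$, and
\[\abs E\leq\abs M^{k-1}\leq\big(2^{\abs G-1}/\abs G\big)^{k-1}.\]
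\item Every finite group $G$, every family $\F$ and every choice of $G$-invariant subgroups $K_i\leq M(\F)$ is realized by smooth projective varieties $X_i$. For elementary abelian $2$-groups, both inequalities in \textup{(2)} are equalities for suitable smooth projective curves.
\end{enumerate}
\end{thm}

Thus the first assertion of Theorem~\ref{thm:old} needs neither the local hypotheses nor the condition on fixed loci, and we obtain the full list of possible kernels. For equal factors the statement is as follows.

\begin{cor}\label{cor:power}
For every $G$-space $Y$, the natural map $\pi_1(Y^k/G)\to\pi_1(Y/G)^k$ has abelian kernel of order at most $(2^{\abs G-1}/\abs G)^{k-1}$ and image of index $[G:I]^{k-1}$.
\end{cor}

The remaining hypothesis of Theorem~\ref{thm:old} is residual finiteness. Our second main theorem says exactly when it can be dropped.

\begin{thm}\label{thm:main2}
Let $k\geq2$ and let $\F$ be a family of subgroups of $G$.
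\begin{enumerate}
\item If $M(\F)=1$ and $\F(X)=\F$, then the normal finite-index subgroup $\pi_1(X/I)$ of $\pi_1(X/G)$ is the direct product of the groups $\ker(Q_i\to G/I)$.
\item If $M(\F)\neq1$, there is a smooth projective $G$-variety $Y$ with $\F(Y)=\F$ such that $\pi_1(Y/G)$ is infinite and linear, while $\pi_1(Y^k/G)$ is not residually finite and has no finite-index subgroup which is a direct product of two infinite groups.
\item We have $M(\F)=1$ for all families $\F$ if and only if all Sylow subgroups of $G$ are cyclic.
\end{enumerate}
\end{thm}

Part (2) uses Deligne's central extension of $\Sp_6(\ZZ)$ \cite{Del}. The idea of realizing such extensions by branched covers is due to Catanese--Koll\'ar \cite{CK} and Nori, following Toledo's first projective varieties with non-residually finite fundamental group \cite{Tol}. Related central extensions were computed for abelian covers by Pardini--Tovena \cite{PT}.

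Theorem~\ref{thm:main1} also applies to actions that permute the factors. Special cases of these were studied in \cite{Fra,KT}. For curves we obtain the following extension of Theorem~\ref{thm:curves-old} and of \cite[Corollary~1.6]{Agu}.

\begin{cor}\label{cor:curves}
Let $G$ act algebraically on a product $X$ of $k$ smooth algebraic curves, permuting the factors in any way. Then $\pi_1(X/G)$ has a normal finite-index subgroup isomorphic to $\Pi_1\times\cdots\times\Pi_l\times\ZZ^r$, where $l\leq k$ and each $\Pi_i$ is a surface group or a free group of finite rank.
\end{cor}

Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:main}. Section~\ref{sec:appl} contains the proofs of Theorem~\ref{thm:main2} and of the corollaries, followed by two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{The fundamental group of an orbit space}

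Let $Y$ be a $G$-space with base point $y$. Paths are composed from left to right, and homotopies of paths fix the end points. We use the fact that for $H\leq G$ every path in $Y/H$ lifts to $Y$, with any prescribed initial point in the fiber (\cite[Theorem~II.6.2]{Bre}, \cite[\S1]{BH}).

Following Rhodes \cite{Rho}, let $\Gamma(Y)$ be the group of pairs $(g,\alpha)$, where $g\in G$ and $\alpha$ is a homotopy class of paths from $y$ to $gy$, with product $(g,\alpha)(g',\alpha')=(gg',\alpha\cdot g\alpha')$. This is the group $\pi_1([Y/G])$ of \cite{Agu}, and it fits in an exact sequence
\[1\to\pi_1(Y)\to\Gamma(Y)\overset{\varphi}{\to}G\to1 .\]
Let $\widetilde Y$ be the \emph{set} of homotopy classes of paths starting at $y$. The group $\Gamma(Y)$ acts on it by $(g,\alpha)\beta=\alpha\cdot g\beta$. If $\beta'(1)=g\beta(1)$, the unique element above $g$ taking $\beta$ to $\beta'$ is $(g,\beta'\cdot(g\beta)^{-1})$.

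For $H\leq G$, projecting paths defines a homomorphism $\varphi^{-1}(H)\to\pi_1(Y/H)$, which is onto by path lifting. Let $N_H(Y)$ be its kernel. For a family $\F$, let $N_\F(Y)$ be the subgroup generated by the $N_H(Y)$ with $H\in\F$.

\begin{lem}\label{lem:NH}
\begin{enumerate}
\item If $\beta,\beta'\in\widetilde Y$ have homotopic images in $Y/H$, they lie in the same $N_H(Y)$-orbit.
\item If $H$ fixes $\beta(1)$, the stabilizer of $\beta$ in $\varphi^{-1}(H)$ lies in $N_H(Y)$ and maps isomorphically onto $H$.
\item We have $N_{H'}(Y)\subset N_H(Y)$ for $H'\leq H$, and $\gamma N_H(Y)\gamma^{-1}=N_{gHg^{-1}}(Y)$ for $g=\varphi(\gamma)$. In particular $N_\F(Y)$ is normal.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we have $\beta'(1)=h\beta(1)$ with $h\in H$, and $\beta'\cdot(h\beta)^{-1}$ projects to a null-homotopic loop in $Y/H$. The case $\beta'=\beta$ gives (2). The inclusion in (3) is clear. Finally
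\[(g,\alpha)(h,\delta)(g,\alpha)^{-1}=\big(ghg^{-1},\ \alpha\cdot g\delta\cdot(ghg^{-1}\alpha)^{-1}\big).\]
In $Y/gHg^{-1}$ this path is a conjugate of the image of $\delta$ under the homeomorphism $Y/H\to Y/gHg^{-1}$ induced by $g$.
\end{proof}

The second assertion of the next proposition is Armstrong's formula \cite{Arm,BH,Noo}. The proof of both assertions adapts the subdivision argument of Brown--Higgins.

\begin{prop}\label{prop:armstrong}
For every $G$-space $Y$ we have $N_G(Y)=N_{\F(Y)}(Y)$, so that
\[\pi_1(Y/G)=\Gamma(Y)/N_{\F(Y)}(Y).\]
If $Y$ is locally path-connected and semi-locally simply connected, then each $N_H(Y)$ is generated by the elements of $\varphi^{-1}(H)$ which fix a point of $\widetilde Y$.
\end{prop}
\begin{proof}
Put $N=N_{\F(Y)}(Y)$. By Lemma~\ref{lem:NH} it is normal, lies in $N_G(Y)$, and contains the stabilizer of every point of $\widetilde Y$. Call an open neighborhood $V$ of a point $v\in Y$ a \emph{slice} if it is $G_v$-invariant and disjoint from $gV$ for all $g\notin G_v$. Every point has a slice because $Y$ is Hausdorff, and $V/G_v$ is an open subspace of both $Y/G_v$ and $Y/G$. We claim:
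\begin{itemize}
\item[$(*)$] if $\beta\in\widetilde Y$ and $u,u'$ are paths from $\beta(1)$ whose images in $Y/G$ are homotopic inside the image of a slice, then $N(\beta\cdot u)=N(\beta\cdot u')$.
\end{itemize}
Indeed, after translating the slice $V$ we may assume $\beta(1)\in V$. By connectedness $u$ and $u'$ stay in $V$. Their images in $Y/G_v$ are then homotopic, and Lemma~\ref{lem:NH}(1) applies.

Given an orbit $w=N\beta$ and a path $c$ in $Y/G$ starting at the image of $\beta(1)$, choose a lift $u$ of $c$ starting at $\beta(1)$ and put $w*c=N(\beta\cdot u)$. If $c$ lies in the image of a slice, this is independent of $u$ by $(*)$. It is also independent of the representative $\beta$, because $\nu(\beta\cdot u)=\nu\beta\cdot\varphi(\nu)u$ for $\nu\in N$. By subdividing $c$ we see that $w*c$ is well defined for every $c$, and that $w*(cc')=(w*c)*c'$. Now cut a homotopy into small squares, each mapped into the image of a slice, and apply $(*)$ to one square at a time. This shows that $w*c$ depends only on the homotopy class of $c$.

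Let $\gamma=(g,\alpha)\in N_G(Y)$ and let $\epsilon$ be the constant path at $y$. The image $\bar\alpha$ of $\alpha$ in $Y/G$ is null-homotopic, so $N\gamma\epsilon=(N\epsilon)*\bar\alpha=N\epsilon$. Since $N$ contains the stabilizer of $\epsilon$, we get $\gamma\in N$.

For the second assertion we may assume $H=G$. Repeat the argument with $N$ the subgroup generated by the stabilizers, using only path-connected slices whose loops are null-homotopic in $Y$. Only $(*)$ needs a new proof. Write $u'(1)=hu(1)$ with $h\in G_v$, and choose a path $\delta$ in $V$ from $\beta(1)$ to $v$. The element above $h$ which fixes $\beta\cdot\delta$ sends $\beta\cdot u$ to $\beta\cdot\delta\cdot h(\delta^{-1}u)=\beta\cdot u'$.
\end{proof}

Let $I$ be generated by the members of $\F(Y)$. Applying the proposition to both $G$ and $I$ gives an exact sequence
\begin{equation}\label{eq:I}
1\to\pi_1(Y/I)\to\pi_1(Y/G)\to G/I\to1 .
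\end{equation}

\subsection{The central extension attached to a family}

Let $\F$ be any family, and define $S$, $I$, $U$, $\partial$ and $M$ as in the introduction. The group $G$ acts on $U$ by ${}^ge_s=e_{gsg^{-1}}$, and \eqref{eq:U} gives
\begin{equation}\label{eq:crossed}
uu'u^{-1}={}^{\partial(u)}u'\qquad(u,u'\in U).
\end{equation}
In other words, $\partial:U\to G$ is a crossed module. In particular $M$ is central in $U$, and $I$ acts trivially on $M$. For $H\in\F$, the set $e(H)=\{e_h:h\in H\}$ is a subgroup which $\partial$ maps isomorphically onto $H$.

\begin{lem}\label{lem:bound}
We have $\abs U\leq2^{\abs S-1}$, and hence $\abs M\leq2^{\abs G-1}/\abs G$. The exponent of $M$ divides $[I:H]$ for every $H\in\F$.
\end{lem}
\begin{proof}
We use the argument of Dietzmann's lemma. Let $H_1,\ldots,H_m$ be the non-trivial cyclic members of $\F$ of prime power order. The subgroups $e(H_j)$ generate $U$ and are permuted by conjugation. Among the expressions of $u\in U$ as a product of elements of these subgroups, take one of minimal length, and then with lexicographically smallest sequence of indices. Adjacent factors $ab$ can be rewritten as $b(b^{-1}ab)$, so the indices strictly increase. Thus $U=e(H_1)\cdots e(H_m)$.

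A cyclic group of order $p^a$ has $(p-1)p^{a-1}$ generators, and $p^a\leq2^{(p-1)p^{a-1}}$. The sets of generators of the $H_j$ are disjoint subsets of $S\setminus\{1\}$, so $\abs U\leq2^{\abs S-1}$. Therefore $\abs M\leq2^{\abs I-1}/\abs I$, and $2^{n-1}/n$ is non-decreasing in $n$.

For $H\in\F$ we have $\partial^{-1}(H)=M\times e(H)$. Let $t:U\to M$ be the transfer associated with the projection of this subgroup onto $M$. By the evaluation formula for the transfer \cite[Chapter~5]{Isa}, $t(z)=z^{[I:H]}$ for $z\in M$, while $t(e_s)$ is a product of projections of conjugates of powers of $e_s$ lying in $\partial^{-1}(H)$. Each such conjugate has the form $e_h$ with $h\in H$. Hence $t$ is trivial.
\end{proof}

\subsection{Projective varieties with prescribed isotropy}

The next lemma is a variant of the Godeaux--Serre construction \cite{Ser}.

\begin{lem}\label{lem:realize}
For every finite group $F$ and every family $\E$ of subgroups of $F$, there is a simply connected smooth projective $F$-variety $Z$ with $\F(Z)=\E$.
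\end{lem}
\begin{proof}
Let $K\neq1$ be a subgroup of $F$ and put $V=\CC[K]^3$. The fixed locus $\PP(V)^K$ is a finite union of planes, while $\dim\PP(V^H)\geq5$ for every proper subgroup $H<K$. The $K$-invariant forms of degree $\abs K$ have no common zero on $\PP(V)$, as one sees by multiplying the translates of a linear form. By the theorems of Bertini and Lefschetz, three general ones cut out a smooth simply connected variety $W_K$ of dimension $3\abs K-4\geq2$. It misses $\PP(V)^K$ and meets every $\PP(V^H)$. So the subgroups of $K$ with a fixed point in $W_K$ are exactly the proper ones.

Let $Z_K\cong W_K^{[F:K]}$ be the variety of maps $f:F\to W_K$ with $f(xa)=xf(a)$ for $x\in K$, on which $F$ acts by $(bf)(a)=f(ab)$. A subgroup $H\leq F$ has a fixed point in $Z_K$ if and only if every $K\cap aHa^{-1}$ has one in $W_K$. This means that no conjugate of $H$ contains $K$. Take $Z=\prod_{K\notin\E}Z_K$.
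\end{proof}

\section{The fundamental group of the quotient of a product}\label{sec:main}

\subsection{Constructing the homomorphism}

We return to $X=X_1\times\cdots\times X_k$ and $\F=\F(X)$. Put $\Gamma_i=\Gamma(X_i)$ and $N_i=N_\F(X_i)$. In this section we define $Q_i$ as $\Gamma_i/N_i$; we check in \S\ref{ss:geometric} that this agrees with the introduction. A path in a product is a tuple of paths, so
\[\Gamma(X)=\Gamma_1\times_G\cdots\times_G\Gamma_k .\]

\begin{lem}\label{lem:fixed}
For $H\in\F$ we have $N_H(X)=N_H(X_1)\times_H\cdots\times_HN_H(X_k)$.
\end{lem}
\begin{proof}
The maps $X/H\to X_i/H$ give the inclusion $\subset$. By Lemma~\ref{lem:NH}(2), $N_H(X)$ maps onto $H$. So it suffices to show that $N_H(X)$ contains $(1,\ldots,\delta,\ldots,1)$ whenever $\delta\in\pi_1(X_i)$ becomes trivial in $X_i/H$. Choose $(z_1,\ldots,z_k)\in X^H$. Our loop is freely homotopic in $X$ to $(z_1,\ldots,\delta,\ldots,z_k)$. The map $x\mapsto(z_1,\ldots,x,\ldots,z_k)$ is $H$-equivariant, so it descends to a map $X_i/H\to X/H$. Hence the loop is trivial in $X/H$.
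\end{proof}

\begin{prop}\label{prop:image}
The projections induce a homomorphism $\Theta:\pi_1(X/G)\to\prod_iQ_i$. Its image is $Q_1\times_{G/I}\cdots\times_{G/I}Q_k$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:armstrong}, $\pi_1(X/G)=\Gamma(X)/N_\F(X)$, and $N_\F(X)\subset\prod_iN_i$. So $\Theta$ is defined. By Lemma~\ref{lem:NH}(2) we have $\varphi(N_i)=I$, which gives surjections $Q_i\to G/I$. If the elements $\gamma_i\in\Gamma_i$ have the same image in $G/I$, we can multiply them by elements of $N_i$ so that they have the same image in $G$.
\end{proof}

\subsection{Computing the kernel}

Let $D_i$ be the subgroup generated by the groups $N_H(X_i)\cap\pi_1(X_i)$ for $H\in\F$. It is normal in $\Gamma_i$ by Lemma~\ref{lem:NH}(3). Put $\bar\Gamma_i=\Gamma_i/D_i$, and denote again by $\varphi$ its map onto $G$.

\begin{lem}\label{lem:sigma}
There is a homomorphism $\sigma_i:U\to\bar\Gamma_i$ such that, for $s\in H\in\F$, $\sigma_i(e_s)$ is the class of any element of $N_H(X_i)$ above $s$. Its image is $N_i/D_i$, and
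\begin{equation}\label{eq:equiv}
\varphi\sigma_i=\partial,\qquad\gamma\sigma_i(u)\gamma^{-1}=\sigma_i({}^{\varphi(\gamma)}u)\quad(\gamma\in\bar\Gamma_i,\ u\in U).
\end{equation}
\end{lem}
\begin{proof}
The map $N_H(X_i)\to H$ is onto and its kernel lies in $D_i$. So the image of $N_H(X_i)$ in $\bar\Gamma_i$ maps isomorphically onto $H$. The resulting lift of $s$ does not depend on $H$, because $N_{\langle s\rangle}(X_i)\subset N_H(X_i)$. These lifts satisfy the first relation of \eqref{eq:U}. By Lemma~\ref{lem:NH}(3), conjugation by an element above $g$ takes the lift of $s$ to the lift of $gsg^{-1}$. This gives the second relation, and also \eqref{eq:equiv}.
\end{proof}

Define $K_i:=\ker\sigma_i$. By \eqref{eq:equiv} it is a $G$-invariant subgroup of $M$. Put $\sigma=(\sigma_1,\ldots,\sigma_k)$.

\begin{prop}\label{prop:formula}
We have $\pi_1(X/G)=(\bar\Gamma_1\times_G\cdots\times_G\bar\Gamma_k)/\sigma(U)$.
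\end{prop}
\begin{proof}
By Lemma~\ref{lem:fixed}, $N_\F(X)$ contains $\prod_iD_i$, and the image of $N_H(X)$ modulo this subgroup is $\sigma(e(H))$. The subgroups $e(H)$ generate $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}, except part \textup{(3)}]
The exact sequence is Proposition~\ref{prop:image}. By Proposition~\ref{prop:formula}, $E$ consists of the classes of the tuples $(\sigma_1(u_1),\ldots,\sigma_k(u_k))$ with $\partial(u_1)=\cdots=\partial(u_k)$. After multiplying by $\sigma(u_1)^{-1}$ we may assume that all the $u_i$ lie in $M$. So we have a surjection $M^k\to E$.

A tuple $(m_i)$ lies in its kernel if and only if some $u\in U$ satisfies $\sigma_i(m_i)=\sigma_i(u)$ for all $i$. Such a $u$ lies in $M$, so the kernel is $\Delta_M\cdot\prod_iK_i$. By \eqref{eq:equiv}, conjugation on $E$ is induced by the action of $G/I$ on $M$. By \eqref{eq:I}, $E$ is therefore central in $\pi_1(X/I)$. This proves (1).

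The group $E$ is a quotient of $M^k/\Delta_M\cong M^{k-1}$, and the $I$-orbit of $x\in X$ has $[I:G_x]$ elements. So (2) follows from Lemma~\ref{lem:bound}.
\end{proof}

\subsection{Geometric interpretation of the groups $Q_i$}\label{ss:geometric}

\begin{prop}\label{prop:Z}
Let $Y$ and $Z$ be $G$-spaces with $Z$ simply connected, and put $\E=\F(Y)\cap\F(Z)$. Then $\pi_1((Y\times Z)/G)\cong\Gamma(Y)/N_\E(Y)$. If $\F(Y)\subset\F(Z)$, this group is $\pi_1(Y/G)$.
\end{prop}
\begin{proof}
We have $\Gamma(Z)=G$, and $N_H(Z)=H$ for $H\in\E$. So $\Gamma(Y\times Z)=\Gamma(Y)$, and Lemma~\ref{lem:fixed} gives $N_\E(Y\times Z)=N_\E(Y)$. Now apply Proposition~\ref{prop:armstrong}.
\end{proof}

Together with Lemma~\ref{lem:realize}, this justifies the definition of $Q_i$ in the introduction. Under the local hypotheses of Theorem~\ref{thm:old}, Proposition~\ref{prop:armstrong} shows that $N_i$ is generated by the elements of $\varphi^{-1}(S)$ which fix a point of $\widetilde X_i$. This is the subgroup $N_i'$ of \cite{Agu}.

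\begin{rem}\label{rem:target}
By path lifting, $\pi_1([(X_i/I)/(G/I)])=\Gamma_i/N_I(X_i)$, which is a quotient of $Q_i$. By Proposition~\ref{prop:armstrong}, it equals $Q_i$ if every subgroup of $I$ with a fixed point in $X_i$ belongs to $\F$. In general, however, an element of $I$ may have a fixed point in $X_i$ and none in $X$. The identification in \cite[Proposition~3.15]{Agu} can then fail.
\end{rem}

\subsection{Sharpness}

In this subsection $\F$ is an arbitrary family.

\begin{lem}\label{lem:model}
Let $\varphi:\Gamma\to G$ be surjective and let $\iota:U\to\Gamma$ be a homomorphism satisfying \eqref{eq:equiv}. Let $\Gamma$ act properly discontinuously on a simply connected manifold $W$, in such a way that the subgroups with a fixed point are exactly the $\iota(e(H))$, $H\in\F$. Then $Y=W/\ker\varphi$ satisfies $\F(Y)=\F$ and $\Gamma(Y)=\Gamma$. For $X_i=Y$ we have $D_i=1$ and $\sigma_i=\iota$.
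\end{lem}
\begin{proof}
The map $\varphi$ is injective on each $\iota(e(H))$, so $\ker\varphi$ acts freely. Hence $W=\widetilde Y$ and $\Gamma=\Gamma(Y)$, and the stabilizers in $Y$ are the images of those in $W$. Proposition~\ref{prop:armstrong} gives $N_H(Y)=\iota(e(H))$ for $H\in\F$, and the rest follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}\textup{(3)}]
Given a $G$-invariant subgroup $K_i\leq M$, let $\Gamma=(U/K_i)\rtimes G$ and $\varphi(u,g)=\partial(u)g$. By \eqref{eq:crossed}, the natural map $\iota:U\to\Gamma$ satisfies \eqref{eq:equiv}. So the subgroups $\iota(e(H))$ form a family in the finite group $\Gamma$. Let $W$ be the variety which Lemma~\ref{lem:realize} attaches to this family. By Lemma~\ref{lem:model}, $X_i=W/\ker\varphi$ is a smooth projective variety with $\F(X_i)=\F$ and $\ker\sigma_i=K_i$. The assertion on curves is Example~\ref{ex:extremal} below.
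\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Powers of one space}

If $X_i=Y$ for all $i$, then $\F=\F(Y)$, and $Q_i=\pi_1(Y/G)$ by Proposition~\ref{prop:armstrong}. The map $\Theta$ is induced by the projections $Y^k/G\to Y/G$. So Corollary~\ref{cor:power} is a special case of Theorem~\ref{thm:main1}.

\subsection{The second main theorem}

Part (1) of Theorem~\ref{thm:main2} is immediate from Theorem~\ref{thm:main1} and \eqref{eq:I}, since $E=1$. Before proving the other parts we give a criterion for an individual action. Let $\Res P$ be the intersection of the finite-index subgroups of a group $P$, and put $R_i=\sigma_i^{-1}(\Res\bar\Gamma_i)\leq M$.

\begin{prop}\label{prop:criterion}
The map $\Theta$ is injective on some finite-index subgroup if and only if $\prod_iR_i\subset\Delta_M\cdot\prod_iK_i$. In this case, and in particular if $\pi_1(X/G)$ is residually finite, $\pi_1(X/G)$ has a normal finite-index subgroup isomorphic to $H_1\times\cdots\times H_k$, with $H_i\lhd Q_i$ of finite index.
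\end{prop}
\begin{proof}
The subgroup $\Res$ is unchanged on passing to a finite-index subgroup. It commutes with finite products and with quotients by finite normal subgroups. By Proposition~\ref{prop:formula}, $\Res\pi_1(X/G)$ is therefore the image of $\prod_i\Res\bar\Gamma_i$, and its intersection with $E$ is the image of $\prod_iR_i$. As $E$ is finite, this intersection is trivial if and only if some normal finite-index subgroup $\Xi$ meets $E$ trivially.

Given such a $\Xi$, let $P_i\lhd\pi_1(X/G)$ be the image of $\pi_1(X_i)$. Then $\Theta$ maps $P_i\cap\Xi$ onto a normal finite-index subgroup $H_i$ of the factor $Q_i$. The subgroup $(P_1\cap\Xi)\cdots(P_k\cap\Xi)$ has the required properties.
\end{proof}

\subsubsection{Groups with cyclic Sylow subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\textup{(3)}]
Suppose that a Sylow $p$-subgroup $P$ of $I$ is cyclic. We show that the $p$-part $M_p$ of $M$ is trivial. A Sylow $p$-subgroup of $U$ is a central extension of $P$, hence abelian. By transfer, $M_p$ then meets $[U,U]$ trivially \cite[Chapter~5]{Isa}. So the $p$-part $B$ of $U^{\mathrm{ab}}$ has order $\abs{M_p}\cdot\abs{(I^{\mathrm{ab}})_p}$.

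The subgroups of $P$ form a chain, so $P\cap S=\langle c\rangle$ for some $c$. Every $p$-element of $S$ is conjugate in $I$ to a power of $c$. Hence $B$ is generated by the image of $e_c$, and $\abs B\leq\abs P$. If the normalizer of $P$ in $I$ centralizes $P$, Burnside's transfer theorem gives $\abs{(I^{\mathrm{ab}})_p}=\abs P$, so $M_p=1$. Otherwise some element of $I$ acts on $P$ by a non-trivial automorphism $x\mapsto x^r$ of order prime to $p$, and then $r\not\equiv1\pmod p$. Since $e_c$ is conjugate to $e_c^r$, we get $B=1$, and again $M_p=1$.

Conversely, suppose that $G$ has a non-cyclic Sylow subgroup. We claim that there are normal subgroups $K<L$ of $G$ such that $L/K$ is either a non-abelian chief factor or a non-cyclic elementary abelian $p$-group. This is clear if some chief factor is not cyclic. Otherwise $G$ is supersolvable, so it has a series of normal subgroups whose quotients are isomorphic to its Sylow subgroups. We then take the Frattini quotient of a non-cyclic one.

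In the non-abelian case put $p=2$; then $L/K$ has even order \cite{FT}. In both cases let $\F$ consist of the subgroups $H\leq L$ whose image in $L/K$ has order $1$ or $p$. Then $I=L$. We define a surjection $\psi$ from $U$ onto an abelian group, with $\psi(e(K))=0$.
\begin{itemize}
\item In the non-abelian case the target is $\ZZ/2$, and $\psi(e_s)\neq0$ exactly when $s\notin K$.
\item In the abelian case the target is the external direct sum of all the subgroups of order $p$ of $L/K$. For $s\notin K$, we let $\psi(e_s)$ be the class $\bar s$, placed in the summand $\langle\bar s\rangle$.
\end{itemize}
The relations \eqref{eq:U} hold in both cases. If $M$ were trivial, $\psi$ would factor through $L/K$. This is impossible, because $L/K$ is perfect in the first case and is smaller than the target in the second.
\end{proof}

\subsubsection{A cover of a surface in a Siegel modular variety}

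Let $\mathfrak H$ be the Siegel half-space of degree $3$, and let $\Lambda_0\subset\Sp_6(\ZZ)$ be the principal congruence subgroup of level $4$. It is torsion-free and acts freely on $\mathfrak H$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $\delta_\gamma(\tau)=\det(c\tau+d)$. We use three known facts.
\begin{enumerate}
\item[(a)] Riemann's theta constant satisfies $\theta(\gamma\tau)^2=\delta_\gamma(\tau)\theta(\tau)^2$ for $\gamma\in\Lambda_0$ \cite[\S II.5]{Mum}. So $j_\gamma(\tau)=\theta(\gamma\tau)/\theta(\tau)$ is a holomorphic factor of automorphy with $j_\gamma^2=\delta_\gamma$.
\item[(b)] The preimage of $\Sp_6(\ZZ)$ in the universal cover of $\Sp_6(\mathbb R)$ is the group of pairs $(\gamma,\ell)$, where $\ell$ is a holomorphic logarithm of $\delta_\gamma$. Each of its finite-index subgroups contains $(1,4\pi i)$, the square of the generator of $\pi_1(\Sp_6(\mathbb R))$ \cite{Del}.
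\item[(c)] The sixfold $\Lambda_0\backslash\mathfrak H$ has a projective compactification, embedded by modular forms, whose boundary has dimension $3$ \cite{BB}. Four general hyperplanes therefore cut out a smooth projective surface $B\subset\Lambda_0\backslash\mathfrak H$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part~II, \S1.2]{GM}, $\pi_1(B)=\Lambda_0$. So the preimage $\widetilde B\subset\mathfrak H$ of $B$ is simply connected.
\end{enumerate}

\begin{lem}\label{lem:omega}
For every prime $p$ there are a central extension $1\to\mu_p\to\Lambda\to\Lambda_0\to1$ with $\mu_p\subset\Res\Lambda$, and a connected complex manifold $\Omega$ with commuting actions of $\Lambda$ and $\mu_p^5$, such that:
\begin{enumerate}
\item $\Omega/\mu_p^5=\widetilde B$, compatibly with $\Lambda\to\Lambda_0$, and $\Omega/\Lambda$ is smooth and projective;
\item the subgroup $\mu_p\subset\Lambda$ acts as the diagonal of $\mu_p^5$;
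\item an element of $\mu_p^5$ with a fixed point has at most two non-trivial coordinates, and a general point has trivial stabilizer in $\mu_p^5$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda$ be the group of pairs $(\gamma,\phi)$ with $\gamma\in\Lambda_0$ and $\phi$ a holomorphic $p$-th root of $j_\gamma$. The product is $(\gamma,\phi)(\gamma',\phi')=(\gamma\gamma',(\phi\circ\gamma')\phi')$. The pairs $(\gamma,\ell)$ with $\gamma\in\Lambda_0$ and $\exp(\ell/2)=j_\gamma$ form a finite-index subgroup of the group in (b). This subgroup maps onto $\Lambda$ by $\phi=\exp(\ell/2p)$, and $(1,4\pi i)$ maps to a generator of $\mu_p$. Hence $\mu_p\subset\Res\Lambda$.

The factor $j$ defines an ample line bundle $L$ on $B$. Choose $w\equiv1\pmod p$ with $L^w$ very ample, and take five general sections of $L^w$. Their divisors are smooth and cross normally, so at most two pass through any point. View the sections as functions $f_a$ on $\widetilde B$ with $f_a(\gamma\tau)=j_\gamma(\tau)^wf_a(\tau)$, and put
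\[\Omega=\{(\tau,y)\in\widetilde B\times\CC^5:\ y_a^p=f_a(\tau)\text{ for }a=1,\ldots,5\}.\]
This is a manifold. The group $\mu_p^5$ acts on the coordinates $y_a$, and $\Lambda$ acts by $(\gamma,\phi)(\tau,y)=(\gamma\tau,\phi(\tau)^wy)$. Properties (2) and (3) are clear, as is the equality $\Omega/\mu_p^5=\widetilde B$. The action of $\Lambda$ is free and $\Omega/\Lambda$ is finite over $B$, so $\Omega/\Lambda$ is smooth and projective.

Finally, the abelian group $\mu_p^5$ permutes the components of $\Omega$ transitively, so they all have the same stabilizer. Each of the five factors $\mu_p$ has a fixed point and so lies in this stabilizer. Thus $\Omega$ is connected.
\end{proof}

\subsubsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\textup{(2)}]
Choose a prime $p$ dividing $\abs M$, and let $J$ be the $G$-set of elements of order $p$ in $M$. Put $A=(\mu_p^5)^J$ and $\mu=\mu_p^J$. We regard $\mu$ as a subgroup of both $A$ and $\Lambda^J$. Fix a generator $\zeta$ of $\mu_p$, and let $\kappa:\mu\to M$ be the $G$-equivariant homomorphism sending $\zeta$ in the factor $v$ to $v$. With $G$ permuting the index set $J$, define
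\[F=\frac{A\times U}{\{(c,\kappa(c)^{-1}):c\in\mu\}}\rtimes G,\qquad
\Gamma=\frac{\Lambda^J\times U}{\{(c,\kappa(c)):c\in\mu\}}\rtimes G .\]
Let $\varphi:\Gamma\to G$ be given by $(\lambda,u,g)\mapsto\partial(u)g$. The natural map $U\to\Gamma$ is injective and satisfies \eqref{eq:equiv}.

\smallskip
\emph{Step 1: a simply connected space with an action of $\Gamma$.}
For $\omega\in\Omega^J$ let $A_\omega$ be its stabilizer in $A$. Let $\E$ be the family of subgroups of $F$ contained in the image of some $A_\omega\times e(H)$, with $\omega\in\Omega^J$ and $H\in\F$. Let $Z$ be the $F$-variety which Lemma~\ref{lem:realize} attaches to $\E$.

The group $(\Lambda^J\times A\times U)\rtimes G$ acts properly discontinuously on $\Omega^J\times Z$. On $\Omega^J$, the subgroup $U$ acts trivially and $G$ permutes the factors. On $Z$ the action is through $F$, with $\Lambda^J$ acting trivially. The elements $(c,c^{-1},\kappa(c))$, $c\in\mu$, act trivially on both. Therefore $\Gamma$ acts on
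\[W:=(\Omega^J\times Z)/A .\]
Every $A_\omega$ has a fixed point in $Z$. Proposition~\ref{prop:Z}, applied to the group $A$, gives $\pi_1(W)=\pi_1(\Omega^J/A)=\pi_1(\widetilde B^J)=1$.

\smallskip
\emph{Step 2: the stabilizers.}
Consider the class in $W$ of a point $(\omega,z)$. The stabilizer of $z$ in $F$ lies in the image of some $A_{\omega'}\times e(H)$. Suppose that $(\lambda,u,g)$ fixes the class, so that $(\lambda,a,u,g)$ fixes $(\omega,z)$ for some $a\in A$. Looking at $z$ we get $g=1$. Then $\lambda$ fixes the image of $\omega$ in $\widetilde B^J$, so $\lambda\in\mu$. After multiplying by an element $(c,c^{-1},\kappa(c))$ we may assume $\lambda=1$. Now $a\in A_\omega$, and
\[(a,u)=(a'c,\ e_h\kappa(c)^{-1})\qquad\text{for some }a'\in A_{\omega'},\ h\in H,\ c\in\mu .\]
By Lemma~\ref{lem:omega}(3), each component of $c=aa'^{-1}$ has at most four non-trivial coordinates. It lies in the diagonal of $\mu_p^5$, so $c=1$ and $u=e_h$. Thus the stabilizer in $\Gamma$ of our class is contained in $e(H)$.

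Conversely, given $H\in\F$, take $\omega$ with $A_\omega=1$ and $z\in Z^{e(H)}$. The class of $(\omega,z)$ is a smooth point of $W$ fixed by $e(H)$.

\smallskip
\emph{Step 3: the variety $Y$.}
By Step 2, $\ker\varphi$ acts freely on $W$. The space $Y_0=W/\ker\varphi$ is a quotient of $(\Omega/\Lambda)^J\times Z$ by a finite group, so it is a projective variety with quotient singularities. Let $Y\to Y_0$ be a $G$-equivariant projective resolution which is an isomorphism over the smooth locus \cite{BM}. A resolution of quotient singularities does not change the fundamental group \cite[Theorem~7.8]{Kol}. So $Y\times_{Y_0}W$ is a simply connected manifold. By Step 2, the action of $\Gamma$ on it satisfies the hypotheses of Lemma~\ref{lem:model}.

We conclude that $\F(Y)=\F$, and that $\pi_1(Y/G)=\Gamma/U=\Lambda_0^J\rtimes G$ is infinite and linear. Moreover, by Proposition~\ref{prop:formula},
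\[P:=\pi_1(Y^k/G)=(\Gamma\times_G\cdots\times_G\Gamma)/U,\qquad E=M^k/\Delta_M .\]

\smallskip
\emph{Step 4: the group $P$.}
Put $T=J\times\{1,\ldots,k\}$. The image $P_0$ of $\Lambda^T$ has finite index in $P$, and $\Theta$ maps it onto $\Lambda_0^T$ with finite kernel. For $t=(v,i)\in T$, let $\rho_t:P_0\to\Lambda_0$ be the corresponding projection, and let $\Lambda_t\leq P_0$ be the image of the corresponding factor. The subgroup $\mu_p$ of this factor maps onto the group generated by
\[z_{v,i}:=\text{the class of }(1,\ldots,v,\ldots,1)\text{ in }M^k/\Delta_M,\]
with $v$ in position $i$. Since $k\geq2$, we have $z_t\neq1$. By Lemma~\ref{lem:omega}, $z_t$ lies in every finite-index subgroup of $\Lambda_t$. Hence $P$ is not residually finite.

Suppose that $P_1\times P_2$ has finite index in $P$, with $P_1$ and $P_2$ infinite. Intersecting each factor with $P_0$, we may assume $P_1,P_2\leq P_0$. The group $\Lambda_0$ embeds in the simple group $\PSp_6(\CC)$, and its finite-index subgroups are Zariski dense. The subgroups $\rho_t(P_1)$ and $\rho_t(P_2)$ commute and generate a dense subgroup, so their Zariski closures are normal. Hence exactly one of them is non-trivial. This gives a partition $T=T_1\sqcup T_2$ with $\rho_t(P_a)=1$ for $t\notin T_a$. Both parts are non-empty, because both $P_a$ are infinite.

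Let $t\in T_1$ and let $x_1x_2\in\Lambda_t$ with $x_a\in P_a$. For $t'\in T_2$ we have $\rho_{t'}(x_2)=\rho_{t'}(x_1x_2)=1$, and for $t'\in T_1$ we also have $\rho_{t'}(x_2)=1$. So $x_2$ lies in the finite group $E$. It follows that $\Lambda_t\cap P_1$ has finite index in $\Lambda_t$, and therefore $z_t\in P_1$. In the same way $z_t\in P_2$ for $t\in T_2$.

For fixed $i$, the elements $z_{v,i}$ together with $1$ form a group. A group is not the union of two proper subgroups, so this one lies in $P_1$ or in $P_2$. Hence $T_a=J\times O_a$ for a partition of $\{1,\ldots,k\}$ into non-empty sets $O_1$ and $O_2$. For any $v\in J$, the element
\[\prod_{i\in O_1}z_{v,i}=\prod_{i\in O_2}z_{v,i}^{-1}\]
is then a non-trivial element of $P_1\cap P_2$. This is a contradiction.
\end{proof}

\subsection{Actions that permute the factors}

We say that an action of $G$ on $X=X_1\times\cdots\times X_k$ \emph{permutes the factors} if $G$ acts on $\{1,\ldots,k\}$ and $(gx)_{g(i)}$ depends only on $x_i$. Let $I$ be generated by the elements with a fixed point in $X$. Number the factors so that $1,\ldots,l$ are the indices fixed by $I$, and put $X'=X_{l+1}\times\cdots\times X_k$. Then $I$ acts diagonally on $X_1\times\cdots\times X_l\times X'$. Let $Q_1,\ldots,Q_l,Q'$ be the groups attached to this action of $I$.

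\begin{prop}\label{prop:mixed}
The normal finite-index subgroup $\pi_1(X/I)$ of $\pi_1(X/G)$ is a central extension of $Q_1\times\cdots\times Q_l\times Q'$ by a quotient of $M^l$. The group $Q'$ is abelian.
\end{prop}
\begin{proof}
The first assertion is Theorem~\ref{thm:main1} for the group $I$, together with \eqref{eq:I}. Write $Q'=\Gamma(X')/N'$. Since $N'$ maps onto $I$, the group $Q'$ is generated by the images of the pairwise commuting subgroups $\pi_1(X_i)$, $i>l$. For each such $i$, some $\nu\in N'$ lies above an element $g$ with $g(i)\neq i$. Conjugation by $\nu$ takes $\pi_1(X_i)$ to $\pi_1(X_{g(i)})$. So these two commuting subgroups have the same image in $Q'$, and this image is abelian.
\end{proof}

\subsubsection{Smooth curves}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
For $i\leq l$, the group $\Gamma(X_i)$ maps with finite kernel onto the orbifold fundamental group of the curve $X_i/I$. The image of $N_i$ is normally generated by powers of loops around the branch points. So $Q_i$ maps with finite kernel onto the fundamental group $T_i$ of an orbifold curve with smaller multiplicities, as in \cite{BCGP,DP}. The group $T_i$ has a finite-index subgroup which is a surface group, possibly trivial, or is free of finite rank. The abelian group $Q'$ is finitely generated, say of rank $r$. Proposition~\ref{prop:mixed} gives a surjection with finite kernel
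\[\Psi:\pi_1(X/I)\to T_1\times\cdots\times T_l\times\ZZ^r .\]

Inside the centralizer of $\ker\Psi$ we find a finite-index subgroup which is a central extension of a product $\Pi=\prod_j\Pi_j$ by a finite abelian group $C$. Here each $\Pi_j$ is a surface group or a free group of finite rank, and we count $\ZZ^r$ as $r$ free factors. Put $m=\abs C$, $\Pi_j'=\ker(\Pi_j\to H_1(\Pi_j,\ZZ/m))$ and $\Pi'=\prod_j\Pi_j'$. For $n=1,2$, the image of $H_n(\Pi_j')$ lies in $mH_n(\Pi_j)$. By the K\"unneth formula, the image of $H_2(\Pi')$ lies in $mH_2(\Pi)$. The groups $H_1(\Pi)$ and $H_1(\Pi')$ are free abelian, so $H^2(-,C)=\mathrm{Hom}(H_2(-),C)$ for both. Hence the extension splits over $\Pi'$.

It follows that $\Psi$ maps some finite-index subgroup $\Xi$ injectively into $\Pi'$, and we may take $\Xi$ normal in $\pi_1(X/G)$. Let $P_1,\ldots,P_l,P'$ be the images of $\pi_1(X_1),\ldots,\pi_1(X_l),\pi_1(X')$ in $\pi_1(X/G)$. Since $I\lhd G$, conjugation permutes these subgroups. The map $\Psi$ sends each of them onto its own factor. Therefore $(P_1\cap\Xi)\cdots(P_l\cap\Xi)(P'\cap\Xi)$ is normal of finite index and has the required form.
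\end{proof}

\subsection{Examples}

\begin{exmp}[The bound is attained]\label{ex:extremal}
Let $G$ be elementary abelian of order $n=2^r\geq2$, and let $\F$ consist of the subgroups of order at most $2$. Then $U=(\ZZ/2)^{n-1}$, with basis the $e_s$ for $s\neq1$, and $\abs M=2^{n-1}/n$. Let $C\to\PP^1$ be a $G$-cover with $2(n-1)$ branch points, each $s\neq1$ being the local monodromy at two of them. Then $\F(C)=\F$ and
\[\Gamma(C)=\Big\langle c_s,c_s'\ (s\neq1)\ \Big|\ c_s^2=c_s'^2=\prod_sc_sc_s'=1\Big\rangle .\]
The homomorphism $\Gamma(C)\to U$ given by $c_s,c_s'\mapsto e_s$ maps $N_H(C)$ onto $e(H)$ for $H\in\F$, by Proposition~\ref{prop:armstrong}. For $X_i=C$ it therefore kills $D_i$ and induces a left inverse of $\sigma_i$. So $K_i=1$. Since $Q_i=\pi_1(\PP^1)=1$, we obtain $\pi_1(C^k/G)=E\cong M^{k-1}$, of order $(2^{n-1}/n)^{k-1}$.
\end{exmp}

\begin{exmp}[The groups $Q_i$ cannot be replaced]\label{ex:target}
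Let $G=\{1,a,b,c\}$ be the Klein four-group. Let $X_1$ and $X_2$ be $G$-covers of $\PP^1$ with local monodromies $(a,a,b,b,c,c,c,c)$ and $(a,a,b,b)$ respectively. Then $\F=\{1,\langle a\rangle,\langle b\rangle\}$, $I=G$ and $M=1$. We find $Q_2=1$, and so
\[\pi_1(X/G)\cong Q_1=\langle c_1,\ldots,c_4\mid c_1^2=\cdots=c_4^2=c_1c_2c_3c_4=1\rangle\cong\ZZ^2\rtimes\ZZ/2 .\]
This group is infinite and residually finite, whereas $\pi_1([(X_i/I)/(G/I)])=\pi_1(\PP^1)$ is trivial for $i=1,2$. Hence \cite[Theorems~1.3 and~1.5]{Agu} have to be read as in Theorem~\ref{thm:old}.
\end{exmp}

\end{document}
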